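\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\sq}{\mathsf q}
\newcommand{\sm}{\mathsf p}
\newcommand{\A}{\mathsf A}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Exact controllability of mechanical Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A potential force sees the position of a particle but not its momentum. Kazandjian, Pozzoli and Sigalotti showed that such forces can nevertheless bring a phase-space density arbitrarily close to any of its rearrangements. We prove an exact controllability theorem, with finite cost. On $\R^d$ or $\T^d$, for every dimension $d$ and every time $T>0$, a bounded measurable map defined on a bounded part of the phase space is the end-point map of a Newton equation if and only if it does not compress volume. The force is smooth for $t<T$ and lies in $L^1_t(L^s\cap W^{\alpha,1})_{\rm loc}$, for any prescribed $s<\infty$ and $\alpha<1$. The statement fails for $s=\infty$, and for forces with one derivative in $L^s$, $s>1$.

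We deduce a description of the exactly reachable densities of the Liouville equation, and the exact controllability of the Vlasov--Poisson system by an external electrostatic field. We also show that smooth forces achieve approximate controllability at a cost that does not depend on the precision.

The proofs move the leading digits of the position and of the momentum to a microscopic scale, where they can be permuted almost for free.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

Let $M$ be $\R^d$ or $\T^d=\R^d/\Z^d$, with $d\ge1$, and let $\Vol$ be the Lebesgue measure on $T^*M=M\times\R^d$. We consider the mechanical Hamiltonian $\frac{|p|^2}{2}+V(t,q)$, its Hamilton equations
\begin{equation}\label{eq:newton}
\dot q=p,\qquad \dot p=F(t,q),\qquad F=-\nabla_qV,
\end{equation}
and the Liouville equation
\begin{equation}\label{eq:liouville}
\partial_t\rho+p\cdot\nabla_q\rho+F(t,q)\cdot\nabla_p\rho=0,\qquad \rho(0)=\rho_0\in L^r(T^*M),
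\end{equation}
where $r\in[1,\infty)$ is fixed. The control is the potential $V$. A drift potential $V_0(q)$ only shifts the control by a smooth function, so we include it in $V$.

Kazandjian, Pozzoli and Sigalotti \cite{KPS} proved that the $L^r$-closure $\overline{\mathcal O(\rho_0)}$ of the orbit of $\rho_0$ under Hamiltonian diffeomorphisms consists of the densities equimeasurable with $\rho_0$. They also exhibited finitely many potentials with which each of these densities is approximately reachable in arbitrarily small time. Their controls generate smooth flows, which rules out exact controllability in $L^r$, and their construction gives no bound on the controls as the precision increases. They view their description of the orbits as an approximate form of Moser's theorem \cite{moser}, and they point out that an exact form for diffeomorphisms would have to involve the topology of the level sets.

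We ask which states a potential force can reach \emph{exactly}, and at what cost. We allow the spatial profile of the potential to be arbitrary. The force is still a gradient, and it is still the same for all the particles above a given position. It is therefore described by one function of $d+1$ variables, while the target depends on $2d$ variables.

For $f:M\to\R^d$, $s\in[1,\infty]$ and $\alpha\in(0,1]$, set
\[
\|f\|_s=\sup_{a\in\R^d}\|f\|_{L^s(a+[0,1]^d)},\qquad
[f]_\alpha=\sup_{h\ne0}\frac{\|f(\cdot+h)-f\|_1}{|h|^\alpha},\qquad
|f|_{\alpha,s}=\|f\|_s+[f]_\alpha .
\]
The seminorm $[f]_\alpha$ controls $f$ in $W^{\alpha',1}_{\rm loc}$ for all $\alpha'<\alpha$, and $[f]_1$ is a local total variation.

\begin{definition}[Admissible controls]
Let $T>0$, $\alpha\in(0,1)$ and $s\in[1,\infty]$. A potential $V\in C^\infty([0,T)\times M)$ is \emph{$(\alpha,s)$-admissible} if its force $F$ is bounded on $[0,t]\times M$ for every $t<T$, and if its \emph{cost} $\int_0^T|F(t)|_{\alpha,s}\,dt$ is finite.
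\end{definition}

For such a control and for $t<T$, the flow $\Phi^t$ of \eqref{eq:newton} is a Hamiltonian diffeomorphism, and the unique solution of \eqref{eq:liouville} is $\rho(t)=\rho_0\circ(\Phi^t)^{-1}$. No choice among weak solutions is involved in what follows.

\begin{definition}[Exactly reachable maps and densities]
Let $K\subset T^*M$ be measurable. A map $\Psi:K\to T^*M$ is \emph{exactly reachable} if, for some admissible control, $\Phi^t(x)\to\Psi(x)$ as $t\to T$ for almost every $x\in K$. A density $\rho_1$ is \emph{exactly reachable from $\rho_0$} if, for some admissible control, $\rho(t)\to\rho_1$ in $L^r$ as $t\to T$.
\end{definition}

\subsection{Exactly reachable maps and densities}

Call a measurable map $\Psi:K\to T^*M$ \emph{non-compressing} if $\Vol(\Psi^{-1}(A))\le\Vol(A)$ for every Borel set $A$. By Liouville's theorem and Fatou's lemma, exactly reachable maps satisfy this inequality for open sets, hence for all Borel sets. Our main result says that there is no other constraint.

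\begin{theorem}[Exact controllability]\label{thm:maps}
Let $T>0$, $\alpha\in(0,1)$ and $s\in[1,\infty)$. Let $K\subset T^*M$ be bounded and measurable. Then every bounded non-compressing map $\Psi:K\to T^*M$ is exactly reachable in time $T$ by an $(\alpha,s)$-admissible control. The cost can be bounded in terms of $d$, $T$, $\alpha$ and a bounded set containing $K\cup\Psi(K)$.
\end{theorem}

The theorem covers the restriction to $K$ of any Hamiltonian diffeomorphism, but also the reversal of velocities $(q,p)\mapsto(q,-p)$, discontinuous maps and non-invertible maps.

We say that a density $\rho_0$ is \emph{diffuse} if the conditional measures of $\Vol$ on its nonzero level sets have no atoms. By the coarea formula, this holds when $\{\rho_0\neq0\}$ is covered, up to a null set, by countably many sets on which $\rho_0$ is constant and open sets on which it is $C^1$ with nonzero gradient. Step functions and truncated Maxwellians are diffuse.

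\begin{theorem}[Exact orbits]\label{thm:densities}
Let $T>0$, $\alpha\in(0,1)$ and $s\in[1,\infty)$, and let $\rho_0,\rho_1\in L^r(T^*M)$ vanish outside a bounded set.
\begin{itemize}
\item[(i)] The density $\rho_1$ is exactly reachable from $\rho_0$ if and only if $\rho_0=\rho_1\circ\Psi$ on $\{\rho_0\ne0\}$ for some measure-preserving, possibly non-invertible, map $\Psi:\{\rho_0\ne0\}\to\{\rho_1\ne0\}$.
\item[(ii)] If $\rho_0$ is diffuse, this happens if and only if $\rho_1$ is equimeasurable with $\rho_0$, that is, $\rho_1\in\overline{\mathcal O(\rho_0)}$.
\end{itemize}
\end{theorem}

This is an exact counterpart of Moser's theorem for mechanical motions, in which the topology of the level sets plays no role. Some hypothesis is needed in (ii). For instance, (i) shows that a density that is injective on $\{\rho_0\neq0\}$ only reaches densities with the same property.

The self-consistent field of a plasma or of a stellar system does not change the picture.

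\begin{cor}\label{cor:vp}
Let $M=\T^d$ and $\rho_0\in C^\infty_c(T^*M)$, and let $\rho_1$ satisfy the condition of Theorem~\ref{thm:densities}(i). For all $T>0$, $\alpha\in(0,1)$ and $s<\infty$, there is an $(\alpha,s)$-admissible potential $V_{\rm ext}$ such that the classical solution of
\[
\partial_t\rho+p\cdot\nabla_q\rho-\nabla_q(U+V_{\rm ext})\cdot\nabla_p\rho=0,\qquad
-\Delta U=\pm\Big(\int\rho\,dp-\iint\rho\,dp\,dq\Big),
\]
issued from $\rho_0$ exists on $[0,T)$ and converges to $\rho_1$ in $L^r$ as $t\to T$.
\end{cor}

\subsection{Cost of smooth controls and sharpness}

The heart of the proof is the following fact about smooth controls.

\begin{theorem}[The cost does not depend on the precision]\label{thm:cost}
Let $T>0$, $\alpha\in(0,1)$, and let $B\subset T^*M$ be bounded. There is a constant $C$ with the following property. For every measurable $K\subset B$, every non-compressing $\Psi:K\to B$ and every $\e>0$, some $V\in C^\infty([0,T]\times M)$ satisfies
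\[
\int_0^T|F(t)|_{\alpha,\infty}\,dt\le C,\qquad
\Vol\{x\in K\mid \operatorname{dist}(\Phi^T(x),\Psi(x))>\e\}<\e .
\]
\end{theorem}

Thus a bounded total impulse suffices to perform rearrangements of unbounded complexity. Both restrictions on the exponents in Theorem~\ref{thm:maps} are needed.

\begin{prop}\label{prop:sharp}
Let $\Psi:K\to T^*M$ be exactly reached by an admissible control with force $F$.
\begin{itemize}
\item[(i)] If $\int_0^T\|F(t)\|_\infty dt<\infty$, then $\Psi$ agrees almost everywhere with a continuous map.
\item[(ii)] If $\int_0^T\|\nabla F(t)\|_s\,dt<\infty$ for some $s>1$, then, after a null set is removed, $\Psi$ is injective and $K$ is a countable union of sets on which $\Psi$ is Lipschitz.
\end{itemize}
Theorems~\ref{thm:maps} and~\ref{thm:densities}(ii) are false in each of these two classes of controls.
\end{prop}

In particular, exact controllability cannot hold with finitely many smooth potentials and integrable amplitudes. We do not treat the endpoint case $\nabla F\in L^1_{t,q}$, nor curved configuration spaces.

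\subsection{Proof strategy}

A kick of amplitude $w$ and wavelength $\ell$ costs about $w\ell^{-\alpha}$. It acts on cells of size $\ell$ in position and $w$ in momentum, on the time scale $\ell/w$. Since $\alpha<1$, one can let $w$, $\ell/w$ and $w\ell^{-\alpha}$ go to zero together. Any fixed manipulation, however complicated, is then almost free when it is performed in very small cells.

Write positions and momenta in base three. Up to a small error, a rearrangement is a permutation of the values of finitely many leading digits. We carry these digits down to a microscopic scale, permute them there, and carry them back. The transport consists of exchanges of neighboring digits, and its cost is bounded by a convergent series, whatever the number of digits and the depth.

Three difficulties arise. First, the drift shears the small cells. We use sawtooth kicks to replace it by a motion that translates them rigidly. Second, the permutation has to depend on the macroscopic momentum, which the force does not see. Delaying a kick by a time of order $\ell$ shifts its phase in proportion to $p$, and Poisson brackets turn this into an arbitrary dependence. Third, every smooth approximation misplaces a small set of particles by a large distance. We bring them back with kicks supported on thin slabs. These kicks are cheap in $L^s$ only for $s<\infty$. Iterating the correction at finer and finer scales gives Theorem~\ref{thm:maps}.

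\subsection{Some additional literature}

Exact controllability in groups of diffeomorphisms goes back to \cite{AC,AT}, where the controls may depend on the whole state. For the control of Liouville equations by feedback see \cite{brockett}, and for a recent Moser-type construction see \cite{BCV}. The approximate theory of \cite{KPS} relies on the generation theorem of Berger and Turaev \cite{BT} and is continued in \cite{AK,BP}. Glass \cite{glass} proved exact controllability results for the Vlasov--Poisson system with a localized source of particles. That rearrangements limit what fields alone can do to a plasma was observed by Gardner \cite{gardner}. We know of no earlier exact controllability theorem, or precision-independent cost bound, for \eqref{eq:liouville} with potential forces.

Several of our tools have precedents. Approximating permutations of cubes by Hamiltonian maps is due to Katok \cite{katok}, and it is also used in \cite{KPS}, as are rotations of thin cells by harmonic potentials. Multiscale permutations of cubes are standard for transport by \emph{unconstrained} divergence-free fields \cite{shnirelman,depauw,ACM}. Selecting velocities by a delay is the principle of the plasma echo \cite{echo}, and generating a dependence on parameters by brackets is the method of ensemble control \cite{LK}. Borrowing fine digits of unknown content and then restoring them recalls catalytic computation \cite{catalytic}. Proposition~\ref{prop:sharp}(ii) is the estimate of Crippa and De Lellis \cite{CDL}.

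\medskip

Section~\ref{sec:impulsive} introduces impulsive controls. Section~\ref{sec:digits} shows how to move digits, and Section~\ref{sec:micro} how to permute them at a microscopic scale. Theorems~\ref{thm:cost} and~\ref{thm:maps} are proved in Sections~\ref{sec:cost} and~\ref{sec:maps}. Section~\ref{sec:densities} deals with densities and Section~\ref{sec:sharp} with sharpness.

\section{Some properties of impulsive controls}\label{sec:impulsive}

From now on $\alpha\in(0,1)$ is fixed and null sets are ignored. We denote by $\G$ the group of measurable volume-preserving bijections of $T^*M$, endowed with convergence in measure on bounded sets. By Lusin's theorem, composition is continuous in $\G$. We use freely that two sets of equal finite volume are related by a volume-preserving bijection.

\subsection{Kicks and their smoothing}

Let $D^t(q,p)=(q+tp,p)$ be the free flow. A \emph{kick} is a vertical shear $\V_f(q,p)=(q,p+f(q))$, where $f$ is the gradient of a Lipschitz function on $M$. An \emph{impulsive control} is a finite sequence of kicks $\V_f$ and free flows $D^t$ with $t\geq0$. It \emph{realizes} their composition. Its \emph{duration} is the sum of the times $t$, and its \emph{cost} is the sum of the norms $|f|_{\alpha,\infty}$.

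\begin{lemma}\label{lem:smooth}
Suppose that an impulsive control of duration $t_*>0$, with kicks $\V_{f_i}$, realizes $\Theta$. Then $\Theta$ is a limit in $\G$ of time-$t_*$ flows of smooth gradient forces $\sum_i\chi_i(t)\tilde f_i(q)$, where $\chi_i\in C_c^\infty((0,t_*))$ is nonnegative with integral one, $[\tilde f_i]_\alpha\le[f_i]_\alpha$, and $\|\tilde f_i\|_s\le\|f_i\|_s$ for all $s\in[1,\infty]$.
\end{lemma}

\begin{proof}
Let $\tilde f_i$ be a mollification of $f_i$. It is a gradient, and it satisfies the stated inequalities because the norms are translation invariant. It converges to $f_i$ almost everywhere, so $\V_{\tilde f_i}\to\V_{f_i}$ in $\G$. Now fix the $\tilde f_i$ and let $\chi_i$ concentrate at the time of the $i$-th kick. The flows converge locally uniformly to the composition of the smoothed kicks and the free flows.
\end{proof}

Let $\Rb(t_*,c)$ be the closure in $\G$ of the set of time-$t_*$ flows of smooth bounded gradient forces that vanish near $t=0$ and $t=t_*$ and satisfy $\int|F|_{\alpha,\infty}dt\le c$. By the lemma, it contains the maps realized with duration $t_*$ and cost at most $c$.

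\subsection{Motions of a lattice of cells}

Fix $\ell_0,w_0>0$, with $\ell_0=1$ if $M=\T^d$. In Sections~\ref{sec:impulsive} to~\ref{sec:maps}, the letter $C$ denotes constants that depend only on $d,\alpha,\ell_0,w_0$.

A \emph{lattice} is a pair $(\ell,w)$ of positive numbers with $\ell_0/\ell\in\N$. Its time step is $\tau=\ell/w$. We write
\[
q=\ell(m+Q),\qquad p=w(n+P),\qquad m,n\in\Z^d,\qquad (Q,P)\in\Omega:=\left(-\tfrac12,\tfrac12\right)^{2d},
\]
where $m$ is taken modulo $1/\ell$ on the torus. A \emph{cell} is a set on which $(m,n)$ is constant. We put $[p]_w=wn$ and define the \emph{rounded free flow} by
\[
E_w^t(q,p)=(q+t[p]_w,\,p).
\]
In the coordinates $(m,n,Q,P)$, the map $E:=E^\tau_w$ and the cellwise quarter turn $J$ read
\[
E(m,n,Q,P)=(m+n,n,Q,P),\qquad J(m,n,Q,P)=(m,n,P,-Q).
\]
They commute. If $g$ is $\Z^d$-periodic, a change of variables gives
\begin{equation}\label{eq:scaling}
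|w\,g(\cdot/\ell)|_{\alpha,s}\le Cw\ell^{-\alpha}|g|_{\alpha,s}.
\end{equation}
We also have the interpolation inequality
\begin{equation}\label{eq:interp}
[f]_\alpha\le(2\|f\|_1)^{1-\alpha}[f]_1^\alpha .
\end{equation}

A \emph{profile} is a map $\mu(Q)=(\mu_1(Q_1),\dots,\mu_d(Q_d))$, where each $\mu_i:(-\frac12,\frac12)\to\Z$ is an odd step function, extended periodically. Since $\mu_i$ has zero mean, $w\mu(Q)$ is the gradient of a Lipschitz function on $M$.

\begin{lemma}\label{lem:moves}
Let $(\ell,w)$ be a lattice and let $\mu,\nu$ be profiles.
\begin{itemize}
\item[(i)] $R:=EJ$ is realized with duration $\tau$ and cost at most $Cw\ell^{-\alpha}$.
\item[(ii)] $E$ is realized with duration $\tau$ and cost at most $Cw\ell^{-\alpha}$.
\item[(iii)] The map $G_{\mu,\nu}(m,n,Q,P)=(m+n+\mu(Q),\,n+\nu(Q),\,Q,P)$ equals $\V_{w(\nu-\mu)(Q)}\,E\,\V_{w\mu(Q)}$.
\item[(iv)] The map $(m,n,Q,P)\mapsto(m+5n+\mu(P),n,Q,P)$ is realized with duration $5\tau$ and cost at most $Cw\ell^{-\alpha}(1+|\mu|_{\alpha,\infty})$.
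\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\V_{-wQ}$ be the sawtooth kick, which derives from the Lipschitz potential $w\ell|Q|^2/2$. Applying $Z$, $D^\tau$ and $Z$ to $(q,p)$ gives successively
\[
\big(\ell(m+Q),w(n+P-Q)\big),\quad \big(\ell(m+n+P),w(n+P-Q)\big),\quad\big(\ell(m+n+P),w(n-Q)\big).
\]
Hence
\begin{equation}\label{eq:R}
R=ZD^\tau Z,
\end{equation}
and (i) follows from \eqref{eq:scaling}. For (ii), apply (i) four times with the lattice $(\ell/4,w)$. The quarter turns cancel and $E^\tau_w$ remains. Point (iii) is immediate, since these kicks do not change $(Q,P)$. The map in (iv) is $R^3G_{\mu,0}R$.
\end{proof}

Applying the control of (ii) will be called \emph{waiting} for one step.

\section{Moving digits}\label{sec:digits}

Choose $b=3^\beta$, with $\beta\ge1$ an integer so large that
\[
\theta:=b^{-1}(9b)^\alpha<1 .
\]
The lattice of \emph{level} $j\ge0$ is given by
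\[
\ell_j=\ell_0(9b)^{-j},\qquad w_j=w_0b^{-j},\qquad \tau_j=\ell_j/w_j=\tau_09^{-j},
\]
so that $w_j\ell_j^{-\alpha}\le C\theta^j$. We write $E_j=E_{w_j}^{\tau_j}$.

Expand positions and momenta in balanced base three:
\[
q=\ell_0\Big(m+\sum_{u\ge1}\sq_u3^{-u}\Big),\qquad p=w_0\Big(n+\sum_{v\ge1}\sm_v3^{-v}\Big),\qquad \sq_u,\sm_v\in\{-1,0,1\}^d .
\]
Put $u_j=(\beta+2)j$ and $v_j=\beta j$. The $j$-th \emph{letter} $x_j$ of a point $x$ is the collection of the $2\beta+2$ digits $\sq_u$, $u_{j-1}<u\le u_j$, and $\sm_v$, $v_{j-1}<v\le v_j$. It belongs to a finite alphabet $\A$ independent of $j$. A cell of level $j$ is specified by a cell of level $0$ and by the letters $x_1,\dots,x_j$. In particular the cells are nested.

We say that $\psi\in\G$ is \emph{performed at level $j$ in $k$ steps} if $E_j^k\psi$ is realized with duration $k\tau_j$. A map is \emph{$j$-periodic} if it preserves each cell of level $j$ and acts in the same way in all of them. Such maps commute with $E_j$. Therefore, if two $j$-periodic maps are performed at level $j$, so is their composition, and steps and costs add. All the numbers of steps in this section depend only on $\alpha$, through $b$.

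The first lemma converts a finer rounded flow into $E_j$.

\begin{lemma}\label{lem:convert}
\begin{itemize}
\item[(i)] Let $w=3^{-i}w_j$ with $i\ge0$, and let $t>0$ satisfy $tw\in\ell_j\Z$. Then $k=t/\tau_j$ is an integer, and $E_j^{k+5}(E_w^t)^{-1}$ is realized with duration $5\tau_j$ and cost at most $C(1+k)\theta^j$.
\item[(ii)] For every integer $k\ge1$ there is an integer $k^*\le k/9+b+5$ such that $E_j^{k^*}E_{j+1}^{-k}$ is realized with duration $k^*\tau_j-k\tau_{j+1}$ and cost at most $C(1+k)\theta^j$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{Proof of (i):} We have $k=3^itw/\ell_j\in\N$. In the coordinates of level $j$,
\[
t\big([p]_{w_j}-[p]_w\big)=\ell_j\,\mu(P),\qquad \mu(P)=-\frac t{\ell_j}\,[w_jP]_w .
\]
The components of $\mu$ are integer-valued, odd, monotone, and bounded by $k/2$. So $\mu$ is a profile with $|\mu|_{\alpha,\infty}\le Ck$. The map to be realized is the one of Lemma~\ref{lem:moves}(iv).

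\underline{Proof of (ii):} Let $k'\in[k,k+9b)$ be a multiple of $9b$. Wait for $k'-k$ steps at level $j+1$. Then apply (i) with $w=w_{j+1}$ and $t=k'\tau_{j+1}$, for which $tw=k'\ell_{j+1}\in\ell_j\Z$. This gives $k^*=k'/9+5$.
\end{proof}

For $L\ge1$, let $U_{j,L}$ be the $j$-periodic map that performs the cyclic shift
\[
(x_{j+1},\dots,x_{j+L},x_{j+L+1})\longmapsto(x_{j+L+1},x_{j+1},\dots,x_{j+L})
\]
and changes nothing else. It moves a block of $L$ letters one level down.

\begin{prop}\label{prop:shift}
There is an integer $k_U$ such that, for all $j\ge0$ and $L\ge1$, the maps $U_{j,L}$ and $U_{j,L}^{-1}$ are performed at level $j$ in $k_U$ steps, with cost at most $C\theta^j$.
\end{prop}

\begin{proof}
\underline{First step: quarter turns.} Let $u_j\le u\le u_{j+2}$ and $v_j\le v\le v_{j+2}$. Let $J_{u,v}$ be the quarter turn of the lattice $(\ell,w)=(3^{-u}\ell_0,3^{-v}w_0)$. It is $j$-periodic. Apply Lemma~\ref{lem:moves}(i) for this lattice, then wait for $3^{u-u_j}-1$ of its steps. This realizes $E_w^tJ_{u,v}$ with duration $t$, where $tw=\ell_j$ and $t/\tau_j=w_j/w\le b^2$. By Lemma~\ref{lem:convert}(i), $J_{u,v}$ is performed at level $j$ in at most $b^2+5$ steps, with cost at most $C\theta^j$.

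\underline{Second step: exchange of two letters.} In terms of digits, $J_{u,v}$ acts by
\[
(\sq_{u+i},\sm_{v+i})\longmapsto(\sm_{v+i},-\sq_{u+i})\qquad\text{for all } i\ge1 .
\]
Hence, for $u_j<u\le u_{j+2}$ and $v_j<v\le v_{j+2}$, the map $J_{u,v}^3J_{u-1,v-1}$ sends $(\sq_u,\sm_v)$ to $(\sm_v,-\sq_u)$ and fixes all the other digits.

Up to signs, these maps are the transpositions along the edges of a connected graph whose vertices are the digits of $x_{j+1}$ and $x_{j+2}$. Their squares change the signs at the two ends of an edge. They therefore generate all the signed permutations of these digits with determinant one. The exchange $S_j=U_{j,1}$ of $x_{j+1}$ and $x_{j+2}$ is a product of $2\beta+2$ transpositions, so it has determinant one. Thus $S_j$ is a product of maps $J_{u,v}$, with a length independent of $j$. It is performed at level $j$ in a bounded number $k_S$ of steps, with cost at most $C\theta^j$.

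\underline{Third step: induction on $L$.} For $L\ge2$ we have $U_{j,L}=S_jU_{j+1,L-1}$ and $U_{j,L}^{-1}=U_{j+1,L-1}^{-1}S_j$. Suppose that $U_{j+1,L-1}^{\pm1}$ is performed at level $j+1$ in $k$ steps with cost $c$. By Lemma~\ref{lem:convert}(ii) it is performed at level $j$ in $k^*$ steps. So $U_{j,L}^{\pm1}$ is performed at level $j$ in at most $k/9+b+5+k_S$ steps, with cost at most $c+C(1+k)\theta^j$.

By induction, the number of steps never exceeds $k_U:=2(b+5+k_S)$, and the cost is at most $C\sum_{i\ge j}\theta^i\le C\theta^j$. We wait to reach exactly $k_U$ steps.
\end{proof}

\section{Permutations of microscopic digits}\label{sec:micro}

Fix $L\ge1$. A \emph{rule of level $j$} is a map $\kappa$ from $T^*M$ to the group of permutations of $\A^L$ that is constant on each cell of level $j$. We denote by $\Pi_j[\kappa]\in\G$ the map that applies the permutation $\kappa(x)$ to the block $(x_{j+1},\dots,x_{j+L})$ and changes nothing else. A rule of level $j$ is also a rule of level $j+1$, and
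\begin{equation}\label{eq:renorm}
\Pi_j[\kappa]=U_{j,L}^{-1}\,\Pi_{j+1}[\kappa]\,U_{j,L}.
\end{equation}
The goal of this section is the following statement.

\begin{prop}\label{prop:micro}
Let $\kappa_N$ be rules of level $N$ that converge almost everywhere to a map $\kappa_\infty$ as $N\to\infty$. Let $B\subset T^*M$ be bounded and let $\e>0$. There are an integer $k_\infty$ and a constant $C'$ such that, for all large $N$, an impulsive control of duration $k_\infty\tau_N$ and cost at most $C'\theta^N$ realizes a map $\Theta_N$ with the following property. For all $x\in B$ outside a set of volume at most $\e$, the points
\[
\Theta_N(x)\qquad\text{and}\qquad E_N^{k_\infty}\Pi_N[\kappa_N](x)
\]
lie in the same cell of level $N+L$.
\end{prop}

\subsection{A limit system without drift}

We first treat the macroscopic point $z=(q,p)$ as a parameter, ranging in a compact set $\mathcal Z$, and the microscopic point $y=(Q,P)\in\T^{2d}$ as the state. Hamiltonian flows and Poisson brackets are taken with respect to $y$. The \emph{elementary Hamiltonians} are
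\begin{equation}\label{eq:elementary}
a(q)f(Q+\sigma p)\qquad\text{and}\qquad a(q)f(P+\sigma p),
\end{equation}
where $a\in C_c^\infty(M)$, $f$ is a real trigonometric polynomial on $\T^d$, and $\sigma\ge0$. A \emph{word} is a finite sequence of elementary Hamiltonians. Running their flows one after the other, each for unit time, gives an isotopy of $\T^{2d}$ that depends on $z$.

\begin{lemma}\label{lem:words}
Let $\chi\in C(\mathcal Z)$ and $h\in C^\infty(\T^{2d})$ be real-valued. The flow of $\chi(z)h(y)$ over the time interval $[0,1]$ is a limit, uniformly in $(t,z,y)$, of isotopies given by words, suitably reparametrized in time.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of continuous maps $H:\mathcal Z\to C^\infty(\T^{2d},\R)$ all of whose real multiples have this approximation property. It contains the elementary Hamiltonians and the functions of $z$ alone, and it is closed. Approximations can be concatenated, since the flows involved are uniformly continuous. In the product formulas
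\[
\big(e^{\vec H/i}e^{\vec H'/i}\big)^i\qquad\text{and}\qquad
\big(e^{\vec H/i}e^{\vec H'/i}e^{-\vec H/i}e^{-\vec H'/i}\big)^{i^2},\qquad i\to\infty,
\]
the whole concatenated isotopy converges uniformly to the flow of $H+H'$ and of $\pm\{H,H'\}$, respectively. Hence $\mathcal L$ is a Lie algebra.

For $\zeta\in\Z^{2d}\setminus\{0\}$, let $\mathcal C_\zeta$ be the closed space of complex continuous functions $c$ on $\mathcal Z$ such that $c(z)e^{2\pi i\zeta\cdot y}$ belongs to the complexification of $\mathcal L$. Let $\omega$ be the standard symplectic form. Computing a bracket gives
\begin{equation}\label{eq:bracket}
\mathcal C_\zeta\,\mathcal C_{\zeta'}\subset\mathcal C_{\zeta+\zeta'}\qquad\text{whenever }\omega(\zeta,\zeta')\ne0 .
\end{equation}

We claim that $1\in\mathcal C_\zeta$ for every $\zeta=(\zeta_1,\zeta_2)\ne0$. This is clear if $\zeta_1=0$ or $\zeta_2=0$, and it follows from \eqref{eq:bracket} if $\zeta_1\cdot\zeta_2\neq0$. In the remaining case, apply \eqref{eq:bracket} to $\zeta=(\zeta_1+\zeta_2,\zeta_2)+(-\zeta_2,0)$.

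It follows that $\mathcal C_\zeta\subset\mathcal C_{\zeta'}$ whenever $\omega(\zeta,\zeta')\ne0$. Any two nonzero vectors pair nontrivially with a common third one, so all the $\mathcal C_\zeta$ coincide. By \eqref{eq:bracket} their common value is an algebra, and it is stable under conjugation. It contains the functions $a(q)$ and $e^{2\pi i\sigma\zeta_1\cdot p}$ for $\sigma\ge0$ and $\zeta_1\in\Z^d$, which separate points. By the Stone--Weierstrass theorem it contains every continuous function. Expanding $h$ in Fourier series concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:micro}}

We may assume that $B$ is a finite union of cells of level $0$. In the coordinates $(Q,P)$ of level $N$, the cells of level $N+L$ form a grid of congruent open boxes $\Omega_\gamma\subset\Omega$, $\gamma\in\A^L$, which does not depend on $N$.

\medskip\noindent
\underline{First step: permutations of the boxes.} Let $\pi$ be a permutation of $\A^L$. We claim that a finite composition of flows of Hamiltonians compactly supported in $\Omega$ sends each $\Omega_\gamma$ into $\Omega_{\pi(\gamma)}$, except for a set of arbitrarily small volume.

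It suffices to exchange two boxes with a common face. Their union is the product of a rectangle in some plane $(Q_i,P_i)$ and of a box in the other variables. Take the center of the rectangle as origin, and let $g$ be the gauge function of a smooth, centrally symmetric, convex domain filling most of the rectangle. Since $g^2$ is even and homogeneous of degree two, its flow is periodic and equals $-\mathrm{id}$ after half a period. Cut off the appropriate multiple of $g^2$, as a function of $g$, near the origin and near the boundary of the domain. Then multiply it by a cutoff function of the other variables. The resulting Hamiltonian proves the claim.

\medskip\noindent
\underline{Second step: choice of a word.} Choose compact sets $\mathcal Z_\pi\subset B\cap\{\kappa_\infty=\pi\}$ that cover $B$ up to volume $\e/3$. They are disjoint. Multiply the Hamiltonians found for $\pi$ by the indicator function of $\mathcal Z_\pi$, which is continuous on $\mathcal Z=\bigcup_\pi\mathcal Z_\pi$, and apply Lemma~\ref{lem:words} to each product. We obtain a word and a compact set $Y\subset\bigcup_\gamma\Omega_\gamma$ such that $\Vol(B)\Vol(\Omega\setminus Y)<\e/3$ and
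\begin{equation}\label{eq:word}
\text{for $z\in\mathcal Z_\pi$ and $y\in Y\cap\Omega_\gamma$, the path of $y$ stays in $\Omega$ and ends in $\Omega_{\pi(\gamma)}$.}
\end{equation}
By compactness, \eqref{eq:word} holds with a positive margin. Let $k_\infty$ be four times the length of the word.

\medskip\noindent
\underline{Third step: realization of the word at level $N$.} Write $\ell,w,\tau$ for $\ell_N,w_N,\tau_N$. The error terms below are uniform on bounded sets as $N\to\infty$, and $\ell=O(w)$. For the data $a,f,\sigma$ of an elementary Hamiltonian, set
\[
g(q)=-\nabla\big(w\ell\,a(q)f(q/\ell)\big),\qquad \Xi=D^{-\sigma\ell}\,\V_g\,D^{\sigma\ell}.
\]
Then $\|g\|_\infty=O(w)$ and $\|\nabla g\|_\infty=O(w/\ell)$, so $|g|_{\alpha,\infty}=O(\theta^N)$ by \eqref{eq:interp}. For large $N$ we have $\sigma\ell\le\tau$. By \eqref{eq:R}, the map
\[
R\,(Z^{-1}\Xi Z)=Z\,D^{\tau-\sigma\ell}\,\V_g\,D^{\sigma\ell}\,Z
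\]
is realized with duration $\tau$ and cost $O(\theta^N)$.

The map $\Xi$ adds $g(q+\sigma\ell p)$ to $p$ and subtracts $\sigma\ell\,g(q+\sigma\ell p)$ from $q$. So it changes $Q$ by $O(w)$, and it changes $p/w$ by $-a(q)\nabla f(Q+\sigma p)+O(w)$. The kick $Z$ changes $p$ by $O(w)$ and is a smooth function of $Q$ inside the cell. Hence, as long as the point and its image stay away from the boundary of the cell, $Z^{-1}\Xi Z$ preserves $(m,n)$ and acts by
\[
(Q,P)\longmapsto\big(Q,\;P-a(q)\nabla f(Q+\sigma p)\big)+O(w).
\]
This is the time-one map of the first Hamiltonian in \eqref{eq:elementary}. Conjugating it by $J$ gives the time-one map of the second. We therefore associate with these two Hamiltonians the blocks
\[
R^3\cdot R(Z^{-1}\Xi Z)\qquad\text{and}\qquad R^2\cdot R(Z^{-1}\Xi Z)\cdot R,
\]
respectively. Each block lasts $4\tau$. Under the same proviso, it acts on $(m,n)$ as $E_N^4$ and on $(Q,P)$ as the elementary flow, up to $o(1)$. Here we use that the macroscopic point moves by $O(\tau+w)$ during a block.

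Let $\Theta_N$ be the composition of the blocks of the word. Its duration is $k_\infty\tau_N$ and its cost is $O(\theta^N)$. Consider a point $x\in\mathcal Z_\pi$ such that $\kappa_N(x)=\pi$ and whose coordinates $(Q,P)$ lie in $Y$. For large $N$, these points fill $B$ up to volume $\e$. By \eqref{eq:word} and induction over the blocks, the proviso holds throughout, and $\Theta_N(x)$ lies in the required cell. \hfill$\square$

\section{Proof of Theorem~\ref{thm:cost}}\label{sec:cost}

Let $\G_j\subset\G$ be the group of maps that preserve every cell of level $j$ and equal the identity outside finitely many of them. It is normalized by $E_j$.

\begin{prop}\label{prop:local}
There is an integer $k$, depending only on $\alpha$, such that
\[
E_j^k\phi\in\Rb(k\tau_j,C\theta^j)\qquad\text{for all } j\ge0\text{ and all }\phi\in\G_j .
\]
\end{prop}

\begin{proof}
A volume-preserving bijection of a box is a limit in measure of permutations of the boxes of finer and finer grids \cite{halmos}. So we may assume that $\phi=\Pi_j[\kappa]$ for some $L$ and some rule $\kappa$ of level $j$. We write $U_i=U_{i,L}$. Fix a bounded set $B$ and $\e>0$.

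\medskip\noindent
\underline{First step: the rules.} Define $\kappa_j=\kappa$ and $\kappa_{i+1}=\kappa_i\circ E_i^{-k_U}$. Since $E_i$ translates the cells of level $i$ onto each other, $\kappa_{i+1}$ is a rule of level $i$, and
\begin{equation}\label{eq:commute}
\Pi_{i+1}[\kappa_{i+1}]\,E_i^{k_U}=E_i^{k_U}\,\Pi_{i+1}[\kappa_i].
\end{equation}
The horizontal shears $E_j^{-k_U}\cdots E_{N-1}^{-k_U}$ converge locally uniformly to a horizontal shear as $N\to\infty$. That shear preserves volume, and $\kappa$ is continuous almost everywhere. So $\kappa_N$ converges almost everywhere.

Put $\Lambda_i=E_i^{k_U}U_i$. The displacements of these maps are summable on bounded sets, so the sets $\Lambda_{N-1}\cdots\Lambda_j(B)$ lie in a bounded set $B'$ independent of $N$. Proposition~\ref{prop:micro}, applied to $(\kappa_N)$, $B'$ and $\e$, provides $k_\infty$, $C'$ and $\Theta_N$.

\medskip\noindent
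\underline{Second step: descent and return.} Let $N$ be large. With the notation of Lemma~\ref{lem:convert}(ii), define $k_N=k_\infty$ and, for $j\le i<N$,
\[
k_i=2k_U+k_{i+1}^*,\qquad \Lambda_i'=\big(E_i^{k_U}U_i^{-1}\big)\big(E_i^{k_{i+1}^*}E_{i+1}^{-k_{i+1}}\big).
\]
By Proposition~\ref{prop:shift} and Lemma~\ref{lem:convert}, the maps $\Lambda_i$ and $\Lambda'_i$ are realized with total duration $k_i\tau_i-k_{i+1}\tau_{i+1}$ and total cost at most $C(1+k_{i+1})\theta^i$. Since $U_i$ commutes with $E_i$, identities \eqref{eq:commute} and \eqref{eq:renorm} give
\[
\Lambda_i'\,E_{i+1}^{k_{i+1}}\Pi_{i+1}[\kappa_{i+1}]\,\Lambda_i
=E_i^{k_i}\,U_i^{-1}\Pi_{i+1}[\kappa_i]U_i=E_i^{k_i}\Pi_i[\kappa_i].
\]
Set $\Lambda=\Lambda_{N-1}\cdots\Lambda_j$ and $\Lambda'=\Lambda_j'\cdots\Lambda_{N-1}'$. Then
\[
E_j^{k_j}\phi=\Lambda'\,E_N^{k_\infty}\Pi_N[\kappa_N]\,\Lambda .
\]
The map $\Lambda$ preserves volume and sends $B$ into $B'$, and $\Lambda'$ permutes the cells of level $N+L$. Hence, for $x\in B$ outside a set of volume at most $\e$, the points $\Lambda'\Theta_N\Lambda(x)$ and $E_j^{k_j}\phi(x)$ lie in the same cell of level $N+L$.

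\medskip\noindent
\underline{Third step: duration and cost.} The map $\Lambda'\Theta_N\Lambda$ is realized with duration $k_j\tau_j$. With $k'=2k_U+b+5$ we have $k_i\le k_{i+1}/9+k'$, hence
\[
k_i\le9^{i-N}k_\infty+2k'.
\]
In particular $k_j\le k:=2k'+1$ for large $N$. The cost is at most
\[
C\sum_{i=j}^{N-1}(1+2k')\theta^i+Ck_\infty\sum_{i=j}^{N-1}9^{i+1-N}\theta^i+C'\theta^N .
\]
The first term is at most $C\theta^j$, and the other two tend to zero as $N\to\infty$. Finally we wait for $k-k_j$ steps at level $j$. Since $B$ and $\e$ are arbitrary and the cells of level $N+L$ are arbitrarily small, the conclusion follows from Lemma~\ref{lem:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The \emph{central cell} of a lattice is the one with $(m,n)=(0,0)$. Choose $\ell_0,w_0$ so that $k\tau_0\le T$ and the central cell of level $0$ contains $D^t(B)$ for all $t\in[0,T]$. On $\R^d$, take $\tau_0=T/k$ and $\ell_0$ large. On $\T^d$, take $\ell_0=1$ and $w_0$ large. Put $t_0=T-k\tau_0$.

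Choose $j$ so that the cells of level $j$ have diameter less than $\e/2$. For each such cell $c$, the set $D^{t_0}(\Psi^{-1}(c))$ has volume at most $\Vol(c)$, so it can be mapped isomorphically into $c$. These maps extend to an element $\phi\in\G_0$ supported in the central cell, on which $E_0$ is the identity. Then $E_0^k\phi D^{t_0}$ is within $\e/2$ of $\Psi$ on $K$. Use the zero force on $[0,t_0]$, and Proposition~\ref{prop:local} at level $0$ on $[t_0,T]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:maps}}\label{sec:maps}

Fix $s<\infty$. Let $k$ be as in Proposition~\ref{prop:local}, and put $\bar k=3k+2$.

\subsection{Retrieving misplaced particles}

\begin{prop}\label{prop:lanes}
Let $j\ge0$, and let $B$ be a finite union of cells of level $j$. There is $I>0$ such that, for every $\delta>0$, there is $\eta>0$ with the following property. Let $\psi\in\G$ be the identity outside $B$, and suppose that the points that $\psi$ sends out of their cell of level $j$ have total volume at most $\eta$. Then $E_j^{\bar k}\psi$ is a limit in $\G$ of time-$\bar k\tau_j$ flows of smooth bounded gradient forces $F=F'+F''$ that vanish near both ends of the time interval and satisfy
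\[
\int|F'|_{\alpha,\infty}dt\le C\theta^j,\qquad\int\|F''\|_\infty dt\le I,\qquad\int|F''|_{\alpha,s}\,dt\le\delta .
\]
\end{prop}

\begin{proof}
We use the coordinates of level $j$ and write $E=E_j$. To the cells $c\subset B$ assign disjoint intervals $I_c\subset(0,\frac12)$ of a common small length $\lambda$. Define the slabs
\[
\Sigma_c=\{x\in c\mid Q\in I_c^d\},\qquad\Sigma=\bigcup_c\Sigma_c,
\]
and let $\eta$ be the volume of each $\Sigma_c$.

\medskip\noindent
\underline{First step: gathering the particles in the slabs.} Choose $\phi_1\in\G_j$ that, for every $c$, sends into $\Sigma_c$ all the points of $c$ that leave $c$ under $\psi$. Then $\psi\phi_1^{-1}$ maps $c\setminus\Sigma_c$ into $c$. Extend these restrictions to an element $\phi_3\in\G_j$. We obtain
\[
\psi=\phi_3\,\psi'\,\phi_1,\qquad\text{where $\psi'$ is the identity outside }\Sigma .
\]

\medskip\noindent
\underline{Second step: sending all the slabs to one cell.} If the cell $E^k(c)$ has index $(m,n)$, set $\mu_i=-m_i-n_i$ and $\nu_i=-n_i$ on $I_c$. Extend these functions by zero to the rest of $(0,\frac12)$, and then oddly. This defines profiles $\mu,\nu$ for which $G=G_{\mu,\nu}$ maps $E^k(\Sigma)$ into the central cell. Hence
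\[
\phi_2:=GE^k\,\psi'\,E^{-k}G^{-1}
\]
is supported in that cell, and it belongs to $\G_j$. A direct computation gives
\[
G':=E^{k+2}G^{-1}E^{-k}=G_{-\mu-(k+1)\nu,\,-\nu}.
\]
With $\phi_3'=E^{2k+2}\phi_3E^{-2k-2}\in\G_j$, we get
\[
(E^k\phi_3')\;G'\;(E^k\phi_2)\;G\;(E^k\phi_1)=(E^k\phi_3')\,E^{2k+2}\psi'\phi_1=E^{\bar k}\psi .
\]

\medskip\noindent
\underline{Third step: the cost.} We approximate the three factors in parentheses by Proposition~\ref{prop:local}, and $G,G'$ by Lemmas~\ref{lem:moves} and~\ref{lem:smooth}. Let $F''$ collect the four smoothed kicks given by the profiles in Lemma~\ref{lem:moves}(iii), and let $F'$ be the rest. The bound on $F'$ follows.

The sup norms and the total variations of the four profiles are bounded independently of $\lambda$. This gives $I$. Their supports have measure $O(\lambda)$, so \eqref{eq:scaling} and \eqref{eq:interp} give
\[
\int|F''|_{\alpha,s}\,dt=O(\lambda^{1/s}+\lambda^{1-\alpha}).
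\]
This is at most $\delta$ for small $\lambda$.
\end{proof}

\subsection{The iteration}

\noindent\underline{First step: intermediate targets.} Assuming that $\bar k\sum_{i\ge0}\tau_i\le T$, set
\[
t_j=T-\bar k\sum_{i\ge j}\tau_i,\qquad
\Delta_j(q,p)=\Big(q-\bar k\sum_{i\ge j}\tau_i[p]_{w_i},\;p\Big),\qquad\Psi_j=\Delta_j\circ\Psi .
\]
The maps $\Psi_j$ are non-compressing, they converge uniformly to $\Psi$, and $\Psi_{j+1}=E_j^{\bar k}\Psi_j$. Since $|[p]_w|\le2|p|$, their images lie in a bounded set that does not depend on $\ell_0$ and $w_0$.

As in the proof of Theorem~\ref{thm:cost}, we may therefore choose $\ell_0,w_0$ so that $t_0\ge0$ and the central cell $B_0$ of level $0$ contains $D^{t_0}(K)$ and all the sets $\Psi_j(K)$.

\medskip\noindent
\underline{Second step: the parameters.} We define $B_j$, $\delta_j$ and $\eta_j$ inductively, before choosing any control. Given $B_j$, let $I_j$ be the constant of Proposition~\ref{prop:lanes} at level $j$. Let $B_{j+1}\supset B_j$ be a finite union of cells of level $0$ that contains every trajectory issued from $B_j$ at time $t_j$, up to time $t_{j+1}$, under any force with $\int\|F\|_\infty dt\le C\theta^j+I_j$. Choose $\delta_j\le\theta^j$ so small that
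\begin{equation}\label{eq:delta}
\delta_j\int_{B_{j+1}}|f(q)|\,dq\,dp\le\theta^j\|f\|_1\qquad\text{for all }f .
\end{equation}
Let $\eta_j\le2^{-j}$ be given by Proposition~\ref{prop:lanes} for $B_j$ and $\delta_j$.

\medskip\noindent
\underline{Third step: the control.} We construct the force on the successive intervals $[t_j,t_{j+1}]$ so that the maps $\Phi_j=\Phi^{t_j}$ satisfy $\Phi_j(K)\subset B_j$ and
\begin{equation}\label{eq:induction}
\Vol\{x\in K\mid\Phi_j(x)\text{ and }\Psi_j(x)\text{ lie in different cells of level }j\}\le\eta_j/2 .
\end{equation}
The zero force on $[0,t_0]$ gives this for $j=0$. Assume that it holds for some $j$.

For every cell $c$ of level $j+1$, the set $\Phi_j(\Psi_j^{-1}(c))$ has volume at most $\Vol(c)$, and we map it isomorphically into $c$. This defines a volume-preserving injection $\psi:\Phi_j(K)\to B_j$. By \eqref{eq:induction}, it moves a volume at most $\eta_j/2$ between different cells of level $j$. Consequently, the positive parts of the numbers
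\[
\Vol\big(c\setminus\Phi_j(K)\big)-\Vol\big(c\setminus\psi\Phi_j(K)\big)
\]
add up to at most $\eta_j/2$ over the cells $c\subset B_j$ of level $j$. Matching the remaining points within each cell as far as possible, we extend $\psi$ to a bijection of $B_j$ that moves a volume at most $\eta_j$ between cells. We extend it by the identity outside $B_j$.

The map $E_j$ permutes the cells of level $j+1$. So $E_j^{\bar k}\psi\Phi_j(x)$ and $\Psi_{j+1}(x)$ lie in the same open cell of level $j+1$, for almost every $x\in K$. A sufficiently good approximation from Proposition~\ref{prop:lanes} thus gives a force $F=F'+F''$ on $[t_j,t_{j+1}]$ for which \eqref{eq:induction} holds at rank $j+1$. The trajectories issued from $K$ stay in $B_{j+1}$ during this interval.

\medskip\noindent
\underline{Fourth step: convergence.} The force vanishes near each $t_j$, so the potential is smooth on $[0,T)\times M$. Its cost is at most $\sum_j(C\theta^j+\delta_j)\le C$, so it is admissible, with the announced bound. Denote by $q(t,x)$ the position of $\Phi^t(x)$. Since the flow preserves volume, \eqref{eq:delta} gives
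\[
\int_K\int_{t_j}^{t_{j+1}}|F(t,q(t,x))|\,dt\,dx\le C\theta^j\Vol(K)+\theta^j .
\]
Summing over $j$, we see that the momentum of almost every trajectory has finite variation on $[0,T)$. Hence $\Phi^t(x)$ converges as $t\to T$. By \eqref{eq:induction} and the Borel--Cantelli lemma, $\operatorname{dist}(\Phi_j(x),\Psi_j(x))\to0$ for almost every $x\in K$. The limit is therefore $\Psi(x)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:densities} and Corollary~\ref{cor:vp}}\label{sec:densities}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
Let $K=\{\rho_0\ne0\}$ and $K_1=\{\rho_1\ne0\}$.

\medskip\noindent
\underline{First step: from maps to densities.} Suppose that $\Phi^t\to\Psi$ almost everywhere on $K$. Then $g\circ\Phi^t\to g\circ\Psi$ in $L^r(K)$ for all $g\in L^r(T^*M)$. Indeed, this holds for continuous compactly supported $g$, and all these maps are non-compressing. Splitting the phase space into $\Phi^t(K)$ and its complement, we find
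\begin{equation}\label{eq:limit}
\lim_{t\to T}\|\rho(t)-\rho_1\|_{L^r}^r=\int_K|\rho_0-\rho_1\circ\Psi|^r+\Big(\int_{T^*M}|\rho_1|^r-\int_K|\rho_1\circ\Psi|^r\Big).
\end{equation}
Both terms are nonnegative. They vanish exactly when $\rho_0=\rho_1\circ\Psi$ on $K$ and $\Psi$ sends $\Vol|_K$ to $\Vol|_{K_1}$. Together with Theorem~\ref{thm:maps}, this proves sufficiency in (i).

\medskip\noindent
\underline{Second step: necessity in (i).} Suppose that an admissible control gives $\rho(t)\to\rho_1$. By \eqref{eq:limit}, it suffices to show that almost every trajectory issued from $K$ converges. For a bounded set $B$, conservation of volume gives
\[
\int_K\int_0^T\mathbf 1_B(\Phi^t(x))\,|\partial_t\Phi^t(x)|\,dt\,dx\le C_B\int_0^T(1+\|F(t)\|_1)\,dt<\infty .
\]
So almost every trajectory has finite length inside each bounded set. It therefore either converges or tends to infinity as $t\to T$. Let $K'\subset K$ be the set where it tends to infinity. Then $\rho_1\circ\Phi^t\to0$ in $L^r(K')$, by the density argument of the first step. On the other hand,
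\[
\|\rho_0-\rho_1\circ\Phi^t\|_{L^r(K')}\le\|\rho(t)-\rho_1\|_{L^r}\longrightarrow0 .
\]
Thus $\rho_0=0$ on $K'$, and $K'$ is null.

\medskip\noindent
\underline{Third step: proof of (ii).} The condition in (i) implies equimeasurability. Conversely, assume that $\rho_0$ is diffuse and equimeasurable with $\rho_1$, and normalize the volumes of $K$ and $K_1$ to one. Fix a Borel injection of $K$ into $\R$, and compose it with its conditional distribution function given $\rho_0$. As the conditional measures have no atoms, the result $\vartheta:K\to[0,1]$ is uniformly distributed and independent of $\rho_0$.

Disintegrate $\Vol|_{K_1}$ into probability measures $m_a$ on the level sets $\{\rho_1=a\}$. There is a measurable map $\Gamma(a,u)$ such that $\Gamma(a,\cdot)$ sends the Lebesgue measure of $[0,1]$ to $m_a$; see \cite{kallenberg}. Then $\Psi=\Gamma(\rho_0,\vartheta)$ satisfies the condition in (i).
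\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vp}]
We may increase $s$, so assume that $s>d^2+d$. Let $V$ and $\rho$ be given by Theorem~\ref{thm:densities}. For $t<T$ the density is smooth and compactly supported. Let $U$ be its self-consistent potential, and set $V_{\rm ext}=V-U$. Then $\rho$ is the classical solution of the Vlasov--Poisson system with this external potential. It remains to bound $\nabla U$.

Let $\mathcal M(t)=\iint\langle p\rangle^{s-d}|\rho|\,dq\,dp$, where $\langle p\rangle=(1+|p|^2)^{1/2}$. Since $\rho$ is bounded, splitting the momentum integral at a radius and optimizing gives
\[
\Big\|\int\langle p\rangle^{i}|\rho|\,dp\Big\|_{L^{s/(i+d)}}\le C\,\mathcal M^{(i+d)/s},\qquad 0\le i\le s-d .
\]
The case $i=s-d-1$ and H\"older's inequality give $|\mathcal M'|\le C\|F\|_s\,\mathcal M^{1-1/s}$, so $\mathcal M$ is bounded on $[0,T)$. The case $i=0$ then bounds the spatial density in $L^{s/d}$. By elliptic regularity, $\nabla U$ is bounded in $W^{1,s/d}\subset L^\infty$, uniformly in time. Hence $V_{\rm ext}$ is admissible.
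\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

\noindent\underline{Proof of (i):} If $\int_0^T\|F\|_\infty dt<\infty$, then $\Phi^t$ converges locally uniformly as $t\to T$, and its limit is continuous.

To see that the theorems fail, let $\rho_0$ be the indicator function of a ball, and let $\rho_1$ be that of two disjoint closed balls with the same total volume. The second step of the proof of Theorem~\ref{thm:densities} and \eqref{eq:limit} show that any control reaching $\rho_1$ has an end-point map sending almost all of the first ball into the union of the other two. If this map is continuous, it sends the ball into only one of them, which compresses volume.

\medskip\noindent
\underline{Proof of (ii):} We follow \cite{CDL}, and we lift everything to $\R^{2d}$ if $M=\T^d$. For an integer $R\geq1$, let $K_R$ be the set of points of $K$ whose trajectory converges and stays in the ball of radius $R$. These sets increase and cover almost all of $K$.

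Let $\mathfrak m(t,\cdot)$ be a suitable multiple of the maximal function of $|\nabla F(t,\cdot)|\mathbf 1_{\{|q|\le3R\}}$. Then
\[
|F(t,q)-F(t,q')|\le|q-q'|\big(\mathfrak m(t,q)+\mathfrak m(t,q')\big)\qquad\text{for }|q|,|q'|\le R .
\]
Since $s>1$, the maximal inequality shows that $\mathfrak m$ is integrable on $[0,T]\times\{|q|\le R\}$. By conservation of volume, $g_R(x)=\int_0^T\mathfrak m(t,q(t,x))\,dt$ is finite for almost every $x\in K_R$. Gronwall's inequality gives
\[
\Big|\log\frac{|\Psi(x)-\Psi(x')|}{|x-x'|}\Big|\le T+g_R(x)+g_R(x')\qquad\text{for }x\neq x'\text{ in }K_R .
\]
Both assertions of (ii) follow.

Finally, let $\rho_0$ be a truncated Maxwellian. It is diffuse, and the distribution of its nonzero values has no atoms. Composing its decreasing rearrangement with an isomorphism from a ball onto an interval, we get an equimeasurable density $\rho_1$ that is injective on $\{\rho_1\neq0\}$. A map $\Psi$ with $\rho_0=\rho_1\circ\Psi$ is constant on the level sets of $\rho_0$, so it is not injective outside a null set. Hence $\rho_1$ is not reachable in this class. \hfill$\square$

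\end{document}
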